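# Ultraviolet finite quantum field theories on the supersphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We quantize the supersymmetric scalar field theory on $S^{2|2}=UOSp(1|2)/\mathcal U(1)$ non-perturbatively, for every superpotential whose Fourier transform is a finite measure supported strictly below the critical frequency. This includes the super sine-Gordon model for all $\beta^2<4\pi$. After Wick ordering the cutoff can be removed with no counterterm, not even for the vacuum energy. The generating functional is an entire function of the couplings and obeys the $UOSp(1|2)$ Ward identities exactly. The range of frequencies cannot be enlarged.

## 1 Introduction

Classical field theory on the supersphere is well understood, whereas much less is known about its quantum counterpart. Schunck and Wainwright [1] obtained the invariant action for a superscalar field from the coset geometry and studied its vacua and conservation laws. They found that polynomial superpotentials of degree above two give unstable potentials, noted that non-polynomial ones need not, and left quantization open. Grosse, Klimčík and Prešnajder [2] gave a supersymmetric regularization with finitely many modes, but no estimates for removing it.

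Here we construct the quantum theory for the bounded superpotentials

$$
-\tfrac12U(A)=\int_{-a}^{a}\nu(d\alpha)\,\lambda_\alpha e^{i\alpha A},\qquad a<1, \tag{1.1}
$$

where $\nu$ is a probability measure and $\lambda_\alpha$ is bounded, complex and of arbitrary size. A single frequency gives the super sine-Gordon model [3], with $\beta^2=4\pi a^2$. The value $\beta^2=4\pi$ is known to be critical from perturbation theory in flat space [4].

Two lines of earlier work are closest to ours. Jaffe, Lesniewski and Weitsman [5] constructed Wess–Zumino models on a flat cylinder, with polynomial superpotentials, for which the divergences are logarithmic. The bosonic sine-Gordon model has power divergences. It has been treated throughout its subcritical range, in finite volume, in [6, 7, 8], and order by order in [9]. There the number of vacuum counterterms grows without bound near the critical frequency. The supersymmetric model has the further difficulty that its weight is not positive, and we know of no previous construction of it at any $\beta\neq0$.

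The argument has two parts. In Section 4 we prove finiteness at each order, using a curved space version of supergraph power counting [10] and the flow equation of Brydges and Kennedy [11]. In Section 5 we show that finitely many of these estimates already control the whole series. That step uses polymers, large field regulators and Cauchy estimates, which are familiar from [12, 6]. It extracts no local terms from the polymers, so supersymmetry is needed only at finite order. Ward identities are derived in Section 6, and the limit $a<1$ is shown to be sharp in Section 7.

## 2 The supersphere

### 2.1 Superfields and invariant integration

We use the stereographic coordinates $X=(z,\bar z,\chi,\bar\chi)$ of [1], with a bar for the pseudo-conjugate. Rotations act by

$$
z\mapsto\frac{\bar v_1z-v_2}{\bar v_2z+v_1},\qquad \chi\mapsto\frac{\chi}{\bar v_2z+v_1},\qquad |v_1|^2+|v_2|^2=1 .
$$

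Up to a factor $i/2$ the supersymmetry generators are

$$
Q_+=S+\bar z\bar S,\qquad Q_-=zS-\bar S,\qquad S=\partial_\chi+\chi\partial_z,\quad \bar S=\partial_{\bar\chi}+\bar\chi\partial_{\bar z}. \tag{2.1}
$$

On functions of several points, $Q_\pm$ will mean the sum over the points.

The function $\omega=\chi\bar\chi/(1+z\bar z)$ is rotation invariant. We expand superfields, and normalize the invariant integral of [1], as

$$
\Phi=A+\chi\psi+\bar\chi\bar\psi+\omega F,\qquad \int dX\,\Phi=\int_{S^2}d\sigma\,(A-F). \tag{2.2}
$$

Here $\sigma$ is the uniform probability measure on the unit sphere, and $F$ is $1+z\bar z$ times the auxiliary field of [1].

Rescaling $\Phi$ allows us to set $\hbar=\pi/2$. The action of [1] is then

$$
\frac I\hbar=\frac1{2\pi}\int d^2z\,\big(\partial_zA\,\partial_{\bar z}A+\psi\partial_{\bar z}\psi+\bar\psi\partial_z\bar\psi\big)+\frac12\int d\sigma\,F^2+\frac12\int dX\,U(\Phi), \tag{2.3}
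$$

where $d^2z$ is Lebesgue measure.

### 2.2 Invariant distance

Put $\Delta=z-z'+\chi\chi'$ and $N=1+z\bar z+\chi\bar\chi$. From Eqn. (2.1),

$$
\begin{aligned}
Q_+\Delta&=0,& Q_+\bar\Delta&=(\bar\chi+\bar\chi')\bar\Delta,& Q_+N&=\bar\chi N,\\
Q_-\bar\Delta&=0,& Q_-\Delta&=(\chi+\chi')\Delta,& Q_-N&=\chi N .
\end{aligned}
$$

Hence $d^2=\Delta\bar\Delta/(NN')$ is annihilated by $Q_\pm$. It is also rotation invariant, and so globally defined. Its body is $u=\sin^2(\vartheta/2)$, where $\vartheta$ is the geodesic distance. Taylor expansion gives, for any smooth $g$,

$$
g(d^2)=g+g'\xi-ug'\,(\omega+\omega')-(1-u)(ug')'\,\omega\omega', \tag{2.4}
$$

where $g$ is evaluated at $u$ on the right and

$$
\xi=\frac{\chi\chi'(\bar z-\bar z')+\bar\chi\bar\chi'(z-z')}{(1+z\bar z)(1+z'\bar z')}.
$$

### 2.3 Invariant distributions

Let $\Lambda$ be a distribution in $X_1,\dots,X_k$ which is invariant, so that $\Lambda[Q_\pm T]=0$ for all smooth $T$. A direct calculation shows that

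$$
Q_+Q_-\omega=-Q_-Q_+\omega=1+\omega . \tag{2.5}
$$

Write $\omega_1=\omega(X_1)$ and integrate by parts twice. This gives

$$
\Lambda[(1+\omega_1)T]=\Lambda[\omega_1Q_+Q_-T]=-\Lambda[\omega_1Q_-Q_+T],
$$

and therefore

$$
\Lambda[T]=\Lambda[\omega_1\mathcal QT],\qquad \mathcal Q=\tfrac12(Q_+Q_--Q_-Q_+)-1 . \tag{2.6}
$$

The operator $\mathcal Q$ commutes with rotations because $Q_\pm$ form a doublet. All cancellations between bosons and fermions below come from Eqn. (2.6).

## 3 Quantum superfields on the supersphere

### 3.1 A supersymmetric cutoff

We need a decomposition of the propagator into pieces which are invariant, positive and of finite range. Let $P_l=P_l(y)$ be the Legendre polynomials, with $y=1-2u$, and define $p_l=P_l+P_{l-1}$ for $l\ge1$. The standard recurrences give

$$
(1-y)\partial_y(P_l+P_{l-1})=l(P_{l-1}-P_l),\qquad (1+y)\partial_y(P_l-P_{l-1})=l(P_l+P_{l-1}).
$$

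Inserting these in Eqn. (2.4) we find

$$
p_l(d^2)=P_l\,(1-l\omega)(1-l\omega')+P_{l-1}\,(1+l\omega)(1+l\omega')+p_l'(u)\,\xi . \tag{3.1}
$$

Each $P_l$ is a positive semidefinite kernel on $S^2$. The first two terms are therefore the covariance of a real Gaussian pair $(A,F)$.

Following the idea of [13], choose an even Schwartz function $\varphi\ge0$ whose Fourier transform is supported in $[-1,1]$. Set $\eta(t)=\int_t^\infty s\varphi(s)\,ds$, normalized by $\eta(0)=1$. For $0<s\le1$ define

$$
g_s=\sum_{l\ge1}\frac{\eta(sl)}l\,p_l,\qquad \gamma_s=-s\partial_sg_s=\sum_{l\ge1}s^2l\,\varphi(sl)\,p_l,\qquad C_s=g_s(d^2). \tag{3.2}
$$

The Mehler–Dirichlet formula yields

$$
p_l=\frac4\pi\int_\vartheta^\pi\frac{\sin(lt)\cos(t/2)}{\sqrt{2\cos\vartheta-2\cos t}}\,dt .
$$

By Poisson summation, $\sum_{l\ge1} l\varphi(sl)\sin(lt)$ vanishes for $s\le t\le\pi$. Thus $\gamma_s=0$ for $\vartheta\ge s$.

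As $s\to0$, $g_s$ tends in $L^2$ to $1+\sum_{l\ge1}\frac{2l+1}{l(l+1)}P_l=-\log u$. Consequently

$$
g_s(u)=-\log u\qquad\text{for }\vartheta\ge s. \tag{3.3}
$$

Since $p_l=2$ at $u=0$, and $|\partial_u^rp_l|\le2(2l^2)^r$ by Markov's inequality, we also have

$$
g_s(0)=-2\log s+O(1),\qquad |\gamma_s^{(r)}|\le Cs^{-2r},\qquad |g_s^{(r+1)}|\le C(u+s^2)^{-r-1} \tag{3.4}
$$

for $r\ge0$. In inequalities, $C$ denotes a constant independent of all length scales.

### 3.2 The free superfield

Let $\Phi_\varepsilon$ be the centred Gaussian superfield with covariance $C_\varepsilon$, and let $\mathbb E$ be its expectation. As $\varepsilon\to0$, Eqn. (3.1) gives

$$
\mathbb E\,AA'=-\log u,\qquad \mathbb E\,AF'=1,\qquad \mathbb E\,FF'=\delta,\qquad \mathbb E\,\psi\psi'=\frac1{z-z'},
$$

and the conjugate formula for $\bar\psi$. These are the propagators of Eqn. (2.3) at $U=0$, subject to the invariant constraint $\int dX\,\Phi=0$. We call the limiting covariance $C_0$.

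For smooth $J$ we have $C_\varepsilon J\to C_0J$ in $C^\infty$. Indeed, the bosonic kernels act on spherical harmonics by bounded convergent multipliers. The fermionic kernels converge in $L^1$ and commute with rotations.

The unconstrained field is $c+\Phi$, where the real number $c$ is an invariant zero mode. It enters only through $\lambda_\alpha\to e^{i\alpha c}\lambda_\alpha$, and our bounds are uniform in $c$. One may fix $c$ or average over it with any probability measure. For periodic $U$ one averages over a period.

### 3.3 The generating functional

It is useful to let $\lambda_\alpha(X)$ be a measurable family of even superfunctions, bounded in each $C^r$ uniformly in $\alpha$. Both $\lambda$ and the even smooth source $J$ may have coefficients in a finite auxiliary Grassmann algebra. The Wick ordered interaction and the generating functional are

$$
V(\lambda)=\int\nu(d\alpha)\int dX\,\lambda_\alpha\,e^{\alpha^2g_\varepsilon(0)/2}e^{i\alpha\Phi_\varepsilon},\qquad
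\mathcal Z_\varepsilon(J,\lambda)=\mathbb E\,e^{i\int dX\,J\Phi_\varepsilon+V(\lambda)} .
$$

Gaussian integration gives

$$
\mathcal Z_\varepsilon(J,\lambda)=e^{-\frac12\int dX\,JC_\varepsilon J}\,\mathcal Z_\varepsilon\big(0,\lambda_\alpha e^{-\alpha C_\varepsilon J}\big), \tag{3.5}
$$

$$
\mathcal Z_\varepsilon(0,\lambda)=\sum_{k\ge0}\frac1{k!}\int\prod_{i=1}^k\nu(d\alpha_i)\,dX_i\,\lambda_{\alpha_i}(X_i)\prod_{i<j}e^{-\alpha_i\alpha_jC_\varepsilon(X_i,X_j)} . \tag{3.6}
$$

At fixed $\varepsilon$ the expansion is justified by the elementary bound (5.6) below.

We shall establish the following for every $a<1$.

1. The limit $\mathcal Z=\lim_{\varepsilon\to0}\mathcal Z_\varepsilon$ exists and does not depend on $\varphi$. It is entire on every finite-dimensional space of pairs $(J,\lambda)$.
2. For each $p>2/(1-a^2)$, uniformly in $\varepsilon\le1$ and in $(J,\lambda)$ in bounded sets,
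$$
|\mathcal Z_\varepsilon(J,\mu\lambda)|\le\exp\big(C(1+|\mu|)^p\big)\qquad\text{for all }\mu\in\mathbb C. \tag{3.7}
$$
3. For couplings independent of $X$, all correlation functions are $UOSp(1|2)$ invariant distributions.

## 4 Finiteness at each order

### 4.1 Scaled norms

Let $T$ be a function of $k$ points with bodies $x_1,\dots,x_k$. For each point use the rotated chart centred at $x_i$, and expand $T=\sum_B\chi^BT_B$ in monomials of all the odd coordinates. For $\ell\le1$ put

$$
|T|_\ell(x_1,\dots,x_k)=\sum_B\sum_{|\tau|\le r_0}\frac{\ell^{|B|/2+|\tau|}}{\tau!}\,|\partial^\tau T_B(0)| .
$$

The charts are unique up to phases, so this is well defined. It is submultiplicative. Using one common chart, centred within distance $1$ of all the points, gives an equivalent norm uniformly in $\ell$.

Flat superspace has the discrete symmetry $\bar\chi\to-\bar\chi$, $U\to-U$. At distances $\ell$ on the supersphere it is broken at relative order $\ell$. To keep track of this, let $T_{(n)}$ be the part of $T$ in which the number of $\bar\chi$'s equals $n$ modulo $2$. Define

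$$
|T|^{(n)}_\ell=|T_{(n)}|_\ell+\ell\,|T_{(n+1)}|_\ell,\qquad [H]_\ell=|H_{(0)}|_\ell+\ell^{-1}|H_{(1)}|_\ell .
$$

Then $[\,\cdot\,]_\ell$ is submultiplicative and $|HT|^{(n)}_\ell\le[H]_\ell|T|^{(n)}_\ell$. For a function of $k$ points we finally set

$$
\|T\|_\ell=\int d\sigma(y)\,\sup\big\{|T|^{(k)}_\ell(x_1,\dots,x_k):\ \mathrm{dist}(x_i,y)\le R\ell\ \text{for all } i\big\}.
$$

The parameters $r_0$ and $R$ may be larger on the right of an inequality than on the left. In this section they, and the constants, depend on $k$.

Suppose that all points lie within $R\ell$ of $y$, and use the chart centred at $y$. We may assume $R\ell\le1$, since otherwise powers of $\ell$ can be absorbed into constants. Each $S_i$ or $\bar S_i$ costs a factor $C\ell^{-1/2}$ in the norm, while $|z_i|_\ell\le C\ell$.

By Eqn. (2.1), the terms of $\mathcal Q$ which preserve the parity of the number of $\bar\chi$'s are the constant and terms containing a factor $z_i$ or $\bar z_i$. They cost $C$. The other terms cost $C/\ell$. Hence

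$$
|\mathcal QT|^{(k+1)}_\ell\le C\ell^{-1}|T|^{(k)}_\ell .
$$

Next, for $s\le\ell$ and Grassmann even $T'$,

$$
|\omega_1T'|^{(k)}_s\le Cs\,|T'|^{(k+1)}_s,\qquad |T'|^{(0)}_s\le|T'|^{(0)}_\ell,\qquad |T'|^{(1)}_s\le\frac s\ell\,|T'|^{(1)}_\ell .
$$

The last inequality holds because every monomial in $T'_{(1)}$ has degree at least two. Taking $T'=\mathcal QT$ we obtain, for even $T$,

$$
\|\omega_1\mathcal QT\|_s\le C(s/\ell)^{e_k}\|T\|_\ell,\qquad e_k=\begin{cases}1,&k\text{ odd},\\2,&k\text{ even}.\end{cases} \tag{4.1}
$$

We also need bounds on the propagators. When the points are within distance $2Rs$, the explicit form of $d^2$ shows that $[d^2/s^2]_s\le C$. Taylor expansion and Eqn. (3.4) then give

$$
[\gamma_s(d^2)]_s\le C,\qquad [\gamma_t(d^2)-\gamma_t(0)]_s\le Cs^2/t^2\qquad(s\le t\le1). \tag{4.2}
$$

### 4.2 Connected kernels

Let $I$ label $k$ points with charges $\alpha_i\in[-a,a]$. Write $q=\sum_i\alpha_i$ and $w=\sum_i(1-\alpha_i^2)$, and define

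$$
H_{s,\ell}(I)=\exp\Big(-\frac12\sum_{i,j\in I}\alpha_i\alpha_j\,(C_s-C_\ell)(X_i,X_j)\Big).
$$

Separate off the value of the exponent at coincident points and use Eqns. (3.4) and (4.2). For points within distance $2Rs$ of each other this gives

$$
[H_{s,\ell}]_s\le C(s/\ell)^{q^2}. \tag{4.3}
$$

Integrating out the scales between $\varepsilon$ and $\ell$ turns a product of Wick ordered exponentials into $W_\ell(I)\prod_ie^{i\alpha_i\Phi_\ell(X_i)}$, where

$$
W_\ell(I)=H_{\varepsilon,\ell}(I)\prod_{i\in I}e^{\alpha_i^2g_\varepsilon(0)/2}=\sum_\pi\prod_{I'\in\pi}G_\ell(I'). \tag{4.4}
$$

The sum runs over partitions of $I$ and defines the connected kernels $G_\ell$.

For one point, $G_\ell=e^{\alpha^2g_\ell(0)/2}$. For $k\ge2$ we have $G_\varepsilon=0$. Differentiating Eqn. (4.4) in $\ell$ and integrating back gives the recursion of [11],

$$
G_\ell(I)=-\int_\varepsilon^\ell\frac{ds}s\,\Lambda_s,\qquad
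\Lambda_s=H_{s,\ell}(I)\sum_{\{I',I''\}}\ \sum_{i\in I',\,j\in I''}\alpha_i\alpha_j\gamma_s(d_{ij}^2)\,G_s(I')G_s(I''), \tag{4.5}
$$

where $\{I',I''\}$ runs over partitions into two blocks. We regard these kernels as distributions by integrating with $\prod_i dX_i$. They are even and invariant.

### 4.3 Power counting

We now prove by induction on $k$ that

$$
\big|G_\ell(I)[T]\big|\le C\ell^{w-2}\|T\|_\ell, \tag{4.6}
$$

uniformly in $0<\varepsilon\le\ell\le1$ and in the charges. Only even $T$ need be considered. For $k=1$ the claim follows from Eqn. (3.4) and the bound $|\int dX\,T|\le\ell^{-1}\|T\|_\ell$.

For $k\ge2$, apply the induction hypothesis first in the variables $I'$ and then in $I''$. A monomial acquires one factor $s$ for each block in which its $\bar\chi$ parity differs from that of the size of the block. If its total parity differs from that of $k$, there is at least one such block. So the resulting weights are at most those of $|\cdot|_s^{(k)}$.

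The factor $\gamma_s$ confines the two centres $y',y''$ to a distance $O(s)$, so one of the integrals over them contributes $Cs^2$. With Eqns. (4.2) and (4.3) we get

$$
|\Lambda_s[T]|\le Cs^{w-2}(s/\ell)^{q^2}\|T\|_s .
$$

This alone is not integrable as $s\to0$. However, $\Lambda_s$ is invariant, so by Eqn. (2.6) we may replace $T$ by $\omega_1\mathcal QT$. Eqn. (4.1) improves the bound to

$$
|\Lambda_s[T]|\le C\ell^{w-2}(s/\ell)^{w-2+q^2+e_k}\|T\|_\ell . \tag{4.7}
$$

There are two cases.

- For even $k$ the exponent of $s/\ell$ is $w+q^2\ge k(1-a^2)$.
- For odd $k\ge3$ it is $k-1+2\sum_{i<j}\alpha_i\alpha_j$. This is affine in each charge, so its minimum is attained with all $\alpha_i=\pm a$. There $q^2\ge a^2$, and the exponent is at least $(k-1)(1-a^2)$.

In both cases the exponent is at least $2(1-a^2)>0$. Integrating over $s$ proves Eqn. (4.6).

The same induction shows that $G_\ell(I)$ converges as a distribution when $\varepsilon\to0$. The tensor products in Eqn. (4.5) converge for each $s$, and Eqn. (4.7) gives dominated convergence. The product over pairs in Eqn. (3.6) equals $W_1(I)$ times a smooth function independent of $\varepsilon$. Thus every term of Eqn. (3.6) has a limit, and is bounded uniformly in $\varepsilon$ by finitely many derivatives of $\lambda$.

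In Appendix A.2 we identify the limiting kernel as the analytic continuation in the charges of $\prod_{i<j}(d_{ij}^2)^{\alpha_i\alpha_j}$. In particular it is independent of $\varphi$.

## 5 Summing the perturbation series

The constants of Section 4 depend on the order in an uncontrolled way. We shall use them only up to a fixed order $n_0$, and bound all higher orders by analyticity.

Fix $0<b<1-a^2$ and put $\delta=1-a^2-b$. Further parameters will be chosen in the order $L,\ n_0,\ m,\ \kappa,\ \ell_*$, all independently of $\varepsilon$.

### 5.1 Decomposition into scales

Let $L\ge5$ and $\ell_j=\varepsilon L^j$ for $0\le j\le M$, where $\ell_M\le1<L\ell_M$. Take independent Gaussian superfields $\zeta_j$, with covariance $C_{\ell_j}-C_{\ell_{j+1}}$ for $j<M$ and $C_{\ell_M}$ for $j=M$. They exist by Eqns. (3.1) and (3.2). Put $\Phi^j=\sum_{i\ge j}\zeta_i$, so that $\Phi^0=\Phi_\varepsilon$. Let $\mathbb E_j$ integrate out $\zeta_0,\dots,\zeta_{j-1}$.

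Large bosonic fields in a region $\Omega\subset S^2$ are measured by

$$
\mathcal R_j(\Omega,\Phi)=\int_\Omega d\sigma\Big(\sum_{r=1}^m\ell_j^{2r-2}|\nabla^rA|^2+\sum_{r=0}^m\ell_j^{2r}|\nabla^rF|^2\Big),
$$

which increases with $j$ and with $\Omega$.

Appendix A.1 establishes two facts, for any $L$ and $m\ge2$. First, the fermions can be represented by bounded operators. Integrating out fermions does not increase the operator norm $\|\cdot\|$, and the components of $\Phi^j$ satisfy

$$
\|\nabla^r\psi\|+\|\nabla^r\bar\psi\|\le C\ell_j^{-r-1/2}\qquad(r\le m-2). \tag{5.1}
$$

Second, there is $\kappa=\kappa(L,m)\in(0,1]$ such that

$$
\mathbb E\,e^{\kappa\mathcal R_j(\Omega,\zeta_j)}\le\exp\big(\tfrac12(L\ell_j)^{-2}\sigma(\Omega)\big). \tag{5.2}
$$

Define $\kappa_j=\kappa/(M+1-j)$, so that $\kappa_j^{-1}\le C(1+|\log\ell_j|)$. Since $\kappa_j^{-1}=\kappa_{j+1}^{-1}+\kappa^{-1}$, the Cauchy–Schwarz inequality gives

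$$
\kappa_j\mathcal R_j(\Omega,\Phi^j)\le\kappa_{j+1}\mathcal R_{j+1}(\Omega,\Phi^{j+1})+\kappa\mathcal R_j(\Omega,\zeta_j). \tag{5.3}
$$

Iterating this and using Eqn. (5.2), we find

$$
\mathbb E\,e^{\kappa_j\mathcal R_j(S^2,\Phi^j)}\le\exp(\ell_j^{-2}). \tag{5.4}
$$

### 5.2 A local stability bound

For each $j$ choose a maximal $\ell_j$-separated set of points $y\in S^2$. Choose a smooth partition of unity $\rho_{j,y}\ge0$, supported within $2\ell_j$ of $y$, with $|\nabla^r\rho_{j,y}|\le C\ell_j^{-r}$. For a set $Y$ of these points write $\rho_{j,Y}=\sum_{y\in Y}\rho_{j,y}$.

Let $\mathcal F_j$ consist of all products $f=\prod_{i=j}^M\rho_{i,Y_i}$. This class contains $1$, and its members satisfy $|f|_{\ell_j}\le\prod_{i\ge j}(1+C\ell_j/\ell_i)\le C$.

We claim that there is $\ell_*\in(0,1]$ with the following property. If $\ell_j\le\ell_*$, $f\in\mathcal F_j$ and $|\mu|\le\ell_j^{-b}$, then for every value of the bosonic part of $\Phi^j$,

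$$
\big\|\mathbb E_j\,e^{\mu V(f\lambda)}\big\|\le\exp\big(\ell_j^{-2}\sigma(\Omega)+\kappa_j\mathcal R_j(\Omega,\Phi^j)\big), \tag{5.5}
$$

where $\Omega$ is the $\ell_j$-neighbourhood of the support of $f$.

For $j=0$ we use $|e^{i\alpha A}|=1$ and Eqns. (2.2), (3.4) and (5.1), which give

$$
\|V(f\lambda)\|\le C\varepsilon^{-a^2}\int_\Omega d\sigma\,(\varepsilon^{-1}+|F|). \tag{5.6}
$$

Hence $\|\mu V(f\lambda)\|\le C\varepsilon^\delta(\varepsilon^{-2}\sigma(\Omega)+\mathcal R_0)$. If $\ell_*$ is small and $\varepsilon\le\ell_*$, then $C\varepsilon^\delta\le\kappa_0$, and Eqn. (5.5) follows.

### 5.3 Passing to the next scale

Assume Eqn. (5.5) at the scale $\ell=\ell_j$. Take $f\in\mathcal F_{j+1}$, and let $\Omega'$ be the $L\ell$-neighbourhood of its support. Let $\mathcal N$ be the set of points $y$ at scale $j$ for which $f\rho_{j,y}\ne0$. The discs of radius $\ell/2$ about them are disjoint and lie in $\Omega'$, so

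$$
|\mathcal N|\le20\,\ell^{-2}\sigma(\Omega'). \tag{5.7}
$$

Since $V$ is even and linear in the coupling, we have $\mathbb E_je^{\mu V(f\lambda)}=\sum_{Y\subset\mathcal N}K(Y)$, where

$$
K(Y)=\mathbb E_j\prod_{y\in Y}\big(e^{\mu V(f\rho_{j,y}\lambda)}-1\big)=\sum_{Y'\subset Y}(-1)^{|Y\setminus Y'|}\,\mathbb E_j\,e^{\mu V(f\rho_{j,Y'}\lambda)} . \tag{5.8}
$$

Call two points adjacent if their distance is at most $6\ell$. The covariance $C_\varepsilon-C_\ell$ has range $\ell$, so $K(Y)$ factorizes over the connected components of $Y$. The adjacency graph has bounded degree. The number of connected sets of at most $n$ points containing a given point is therefore at most $c_0^n$, for an absolute constant $c_0$.

Let $\hat Y\subset\Omega'$ be the union of the discs of radius $3\ell$ about the points of $Y$. Put $\mathcal G(Y)=\exp\kappa_j\mathcal R_j(\hat Y,\Phi^j)$, and expand $K(Y)=\sum_n\mu^nK_n(Y)$. The first form of Eqn. (5.8) shows that $K_n(Y)=0$ for $n<|Y|$.

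*High orders.* Each $f\rho_{j,Y'}$ belongs to $\mathcal F_j$, and $\sigma(\hat Y)\le\frac94\ell^2|Y|$. For $|\mu|\le\ell^{-b}$ the second form of Eqn. (5.8) and the induction hypothesis give

$$
\|K(Y)\|\le(2e^{9/4})^{|Y|}\mathcal G(Y)\le20^{|Y|}\mathcal G(Y).
$$

At the next scale we only need the smaller disc $|\mu|\le(L\ell)^{-b}$. There, by Cauchy's estimate,

$$
\|\mu^nK_n(Y)\|\le(20L^{-b})^n\,\mathcal G(Y). \tag{5.9}
$$

Fix $L$ so that $20c_0L^{-b}\le\frac12$, and then $n_0$ so that $2^{n_0}\ge80L^2$. No constant from Section 4 has entered these choices.

*Low orders.* Let $r_0$ be large enough for Eqn. (4.6) to hold for all $k\le n_0$. Set $m=r_0+2$, which also fixes $\kappa$.

For $|Y|\le n\le n_0$, Eqns. (4.4) and (5.8) express $K_n(Y)$ as a finite sum of $\nu$-averages of products of factors

$$
G_\ell(I)\Big[\prod_{i\in I}T_{\alpha_i}(X_i)\Big],\qquad T_\alpha=f\rho_{j,Y'}\lambda_\alpha e^{i\alpha\Phi^j}.
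$$

Eqn. (4.6) applies to operator valued test functions, as one sees by taking matrix elements. The Sobolev inequality on discs of radius $3\ell$, together with Eqn. (5.1), bounds $|T_\alpha|_\ell$ by a polynomial in $\mathcal R_j(\hat Y,\Phi^j)$. The undifferentiated field $A$ enters only through a phase.

The function $T_\alpha$ is supported in at most $n_0$ discs, so the integral in $\|\cdot\|_\ell$ contributes $C\ell^2$. Each factor is thus at most $C\ell^{|I|(1-a^2)}(1+\mathcal R_j)^C$. It follows that

$$
\|\mu^nK_n(Y)\|\le C\ell^{n\delta}(1+\mathcal R_j)^C\le C\ell^\delta(1+|\log\ell|)^C\,\mathcal G(Y). \tag{5.10}
$$

Choose $\ell_*$ so small that, for $\ell\le\ell_*$, the last coefficient of $\mathcal G(Y)$ is at most $2^{-n_0}/(n_0c_0^{n_0})$.

*The sum.* Eqns. (5.9) and (5.10) give, for each $y\in\mathcal N$,

$$
\sum_{Y\ni y\ \text{connected}}\frac{\|K(Y)\|}{\mathcal G(Y)}\le2^{-n_0}+\sum_{n>n_0}2^{-n}=2^{1-n_0}.
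$$

Distinct components of a set have disjoint regions $\hat Y$, so the product of their regulators is at most that of $\Omega'$. Dropping the constraints between components and using Eqn. (5.7), we obtain

$$
\begin{aligned}
\big\|\mathbb E_je^{\mu V(f\lambda)}\big\|&\le e^{\kappa_j\mathcal R_j(\Omega',\Phi^j)}\prod_{Y\ \text{connected}}\Big(1+\frac{\|K(Y)\|}{\mathcal G(Y)}\Big)\\
&\le\exp\Big(\kappa_j\mathcal R_j(\Omega',\Phi^j)+\tfrac12(L\ell)^{-2}\sigma(\Omega')\Big).
\end{aligned}
$$

Now integrate out $\zeta_j$ by means of Eqns. (5.3) and (5.2). The result is Eqn. (5.5) for $j+1$, which completes the induction.

### 5.4 Removal of the cutoff

Given $\mu\in\mathbb C$, put $\bar\ell=\min\big(\ell_*,(1+|\mu|)^{-1/b}\big)$.

If $\varepsilon\le\bar\ell$, take the largest $j$ with $\ell_j\le\bar\ell$. Eqn. (5.5) with $f=1$, followed by Eqn. (5.4), gives

$$
|\mathcal Z_\varepsilon(0,\mu\lambda)|\le\exp(2L^2\bar\ell^{-2}).
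$$

If $\varepsilon>\bar\ell$, use Eqn. (5.6) directly. Its prefactor, multiplied by $|\mu|$, is $t=C|\mu|\varepsilon^{-a^2}\le C\bar\ell^{\,\delta-1}$. From $t|F|\le\kappa_0F^2+t^2/4\kappa_0$ and Eqn. (5.4),

$$
|\mathcal Z_\varepsilon(0,\mu\lambda)|\le\exp\big(t/\varepsilon+t^2/4\kappa_0+\varepsilon^{-2}\big)\le\exp(C\bar\ell^{-2}).
$$

This is Eqn. (3.7) for $J=0$, with $p=2/b$. The constants depend on $\lambda$ only through bounds on finitely many derivatives. Eqn. (3.5) and the smooth convergence of $C_\varepsilon J$ therefore extend the bound to all $J$.

By Cauchy's estimate, the terms of Eqn. (3.6) now have a summable majorant independent of $\varepsilon$. Each term converges by Section 4.3, also when $\lambda_\alpha$ is replaced by $\lambda_\alpha e^{-\alpha C_\varepsilon J}$. Hence $\mathcal Z_\varepsilon$ converges, and the limit is the sum of its perturbation series. It is entire because it is a locally bounded limit of entire functions. Statements 1 and 2 of Section 3.3 are proved.

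## 6 Ward identities and supersymmetry breaking

The propagator $C_\varepsilon$ and the measure $dX$ are invariant. By Eqns. (3.5) and (3.6), $\mathcal Z_\varepsilon$ is unchanged when the same rotation or supersymmetry transformation is applied to $J$ and $\lambda$. This passes to the limit.

Derivatives of $\mathcal Z$ with respect to $J$ and $\lambda$ define the unnormalized correlation functions of $\Phi$ and of the Wick ordered exponentials. They are multilinear and bounded on bounded sets of test functions, so they are distributions. At $J=0$ and constant $\lambda$, each such distribution $\Lambda$ is rotation invariant and satisfies

$$
\Lambda[Q_\pm T]=0 . \tag{6.1}
$$

This is statement 3. The partition function is entire in $\mu$ and equals $1$ at $\mu=0$. Normalized expectations $\langle\,\cdot\,\rangle$ are therefore meromorphic in $\mu$, and exist outside a discrete set.

In [1], a classical vacuum with $F\neq0$ signals broken supersymmetry. Apply Eqn. (6.1) to the one-point function, with the test function $Q_+Q_-\omega=1+\omega$. Since $\int dX\,(1+\omega)(c+\Phi)=-\int d\sigma\,F$, rotation invariance gives

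$$
\langle F\rangle=0 .
$$

So this order parameter vanishes in the quantum theory wherever expectations are defined, even if the classical theory has vacua that break supersymmetry.

## 7 The super sine-Gordon model

Take $-\frac12U=2\mu\cos(aA)$ with $a>0$, and average $c$ over a period. For a source with $\int dX\,J=0$ write $h=C_\varepsilon J$. Eqns. (3.5) and (3.6) give

$$
\log\big\langle e^{i\int dX\,J\Phi}\big\rangle_\varepsilon=-\frac12\int dX\,Jh+\mu^2\iint dX\,dX'\,e^{a^2C_\varepsilon}\big(\cosh a(h-h')-1\big)+O(\mu^4). \tag{7.1}
$$

First choose $J=t(1+\omega)$. By Eqn. (3.1), $h=-t\eta(\varepsilon)(1+\omega)$, and the bracket in Eqn. (7.1) equals $-a^2t^2\eta(\varepsilon)^2\omega\omega'$. Since $u$ is uniformly distributed on $[0,1]$,

$$
\Big\langle\Big(\int d\sigma\,F\Big)^2\Big\rangle_\varepsilon=\eta(\varepsilon)+2\mu^2a^2\eta(\varepsilon)^2\int_0^1e^{a^2g_\varepsilon(u)}du+O(\mu^4).
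$$

For $a<1$ the limit is

$$
\Big\langle\Big(\int d\sigma\,F\Big)^2\Big\rangle=1+\frac{2a^2}{1-a^2}\,\mu^2+O(\mu^4).
$$

For $a\ge1$ the coefficient of $\mu^2$ diverges as $\varepsilon\to0$, by Eqn. (3.3). This is incompatible with Eqn. (3.7), so the condition $a<1$ is sharp.

Next we check that the limit is not a free theory. For a bosonic source $J=J_0+\omega J_\omega$ of zero integral, Section 3.2 gives

$$
C_0J=(-\nabla^2)^{-1}(J_0-J_\omega)-\omega J_0+\text{constant}.
$$

Every bosonic $h$ therefore arises, up to a constant which drops out of $h-h'$. Take nonzero real smooth functions $f_1,f_2$ on $S^2$ with disjoint supports, and let $h_1,\dots,h_4$ be $f_1,\ \omega f_1,\ f_2,\ \omega f_2$. By Eqn. (7.1), the coefficient of $\mu^2$ in the corresponding connected four-point function is

$$
a^4\iint dX\,dX'\,(d^2)^{-a^2}\prod_{i=1}^4(h_i-h_i')=2a^4\iint d\sigma(x)\,d\sigma(x')\,\frac{f_1(x)^2f_2(x')^2}{u^{a^2}}>0 .
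$$

This four-point function is meromorphic in $\mu$ and not identically zero. The theory is thus non-Gaussian for all $\mu$ outside a discrete set.

## 8 Conclusions and Outlook

The classical theories of [1] with superpotentials of the form (1.1) have exactly supersymmetric continuum limits at every coupling. Wick ordering is the only renormalization needed, and the perturbation series of the generating functional has infinite radius of convergence. For the super sine-Gordon model these statements hold precisely when $\beta^2<4\pi$.

Polynomial superpotentials, and the Gaussian one mentioned in [1], lie outside the class treated here. We have also not addressed reflection positivity, the location of the zeros of $\mathcal Z$, or the limit of infinite radius. Spontaneous supersymmetry breaking would have to be sought in that limit.

## A Appendix

### A.1 Estimates for a single scale

Let $\ell=\ell_j$. Constants here depend on $L$ and $m$. By Eqn. (3.4), the covariance of $\zeta_j$ is bounded in the norm $|\cdot|_\ell$ with $r_0=2m$. It vanishes beyond distance $\pi L\ell$. For $j=M$ both statements hold simply because $\ell>1/L$.

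Collect the scaled derivatives of the components of $\zeta_j$,

$$
\ell^r\nabla^rA,\qquad \ell^{r+1}\nabla^rF,\qquad \ell^{r+1/2}\nabla^r\psi,\qquad \ell^{r+1/2}\nabla^r\bar\psi\qquad(r\le m),
$$

into one field $\Xi$, regarded as an element of $L^2(\ell^{-2}d\sigma)$. Its covariance kernel is bounded and has range $O(\ell)$. By Schur's test it defines an operator of norm at most $C$.

The bosonic part of this operator, restricted to $\Omega$, is a positive operator $\mathcal C$ with trace at most $C\ell^{-2}\sigma(\Omega)$. If $4\kappa\|\mathcal C\|\le1$, then

$$
\mathbb E\,e^{\kappa\mathcal R_j(\Omega,\zeta_j)}\le\det(1-2\kappa\mathcal C)^{-1/2}\le e^{2\kappa\,\mathrm{tr}\,\mathcal C}.
$$

Taking $\kappa$ small gives Eqn. (5.2).

For the fermions we use the Fock representation of [14]. Let $\mathcal K_j$ be the dual of the Sobolev space of pairs $(\psi,\bar\psi)$, normed by the fermionic part of $\Xi$. Each element of $\mathcal K_j$ is the pairing of $\Xi$ with an $L^2$ function of the same norm. The fermionic covariance is therefore an antisymmetric bilinear form $B_j$ on $\mathcal K_j$ of norm at most $C$.

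On the antisymmetric Fock space of $\bigoplus_j\mathcal K_j$, represent the field evaluated on $v\in\mathcal K_j$ by

$$
v\wedge{}+\iota_{B_j(v,\cdot)},
$$

where $\iota$ denotes contraction. These operators have norm at most $C\|v\|$. They anticommute because $B_j$ is antisymmetric, and their vacuum expectations obey Wick's rule with covariance $B_j$. Auxiliary Grassmann generators are represented by creation operators on an extra summand.

Integrating out the fermions of scale $j$ amounts to compressing to the subspace with no excitations in $\mathcal K_j$. This does not increase norms. By the Sobolev inequality, the evaluation $\ell^{r+1/2}\nabla^r\psi(x)$ is bounded in $\mathcal K_j$ and continuous in $x$ for $r\le m-2$. Summing the geometric series over the scales $i\ge j$ gives Eqn. (5.1).

### A.2 Independence of the cutoff

Fix $k$. The estimates of Section 4 remain valid for charges in a small complex neighbourhood of $[-a,a]^k$, with $w$ and $q^2$ replaced by their real parts. The exponents in Eqn. (4.7) stay positive there. The distribution

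$$
\lim_{\varepsilon\to0}\prod_{i<j}e^{-\alpha_i\alpha_jC_\varepsilon(X_i,X_j)}
$$

is therefore analytic in $\alpha\in(-1,1)^k$. It suffices to identify it when all $\alpha_i>0$.

In that case $\theta=\alpha_i\alpha_j$ lies in $(0,1)$, and Eqns. (3.3) and (3.4) give

$$
|\partial_u^re^{-\theta g_\varepsilon}|\le C(u+\varepsilon^2)^{\theta-r}.
$$

Put $v_{ij}=u_{ij}^{(\theta-1)/2}$, which is square integrable, and expand each factor by Eqn. (2.4). The coefficients of $\chi_i\chi_j$ and $\bar\chi_i\bar\chi_j$ are at most $Cv_{ij}$. The coefficient of $\omega_i\omega_j$ is at most $Cv_{ij}^2$, and the others are bounded.

Each odd coordinate occurs at most once in a nonzero term of the product. Such a term is thus bounded by a constant times two products of the $v_{ij}$, one for the $\chi$'s and one for the $\bar\chi$'s, each taken over disjoint pairs. This bound is integrable by the Cauchy–Schwarz inequality. By Eqn. (3.3) and dominated convergence the limit is $\prod_{i<j}(d_{ij}^2)^{\alpha_i\alpha_j}$, which does not involve $\varphi$.
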